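# Explicit events for all threshold recursions on Galton–Watson trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider events that hold for a rooted tree exactly when they hold for at least $h(\ell)$ of the $\ell$ subtrees of the root. Johnson described the largest such event and, under further hypotheses, the smallest one of positive probability. We describe all of them, for every $h$ and with no moment assumption. The event of probability $x$ says that there is an admissible subtree containing, up to an additive constant, at most a fraction $x$ of the side branches along each of its paths. In particular, this identifies the events undergoing every continuous phase transition. We also settle Johnson's conjecture on the growth of admissible subtrees and find the sharp growth rates.

## 1. Introduction

### 1.1. Setting

Let $\chi\ne\delta_1$ be a probability measure on $\{0,1,\dots\}$, and let $h$ be any function from $\{0,1,\dots\}$ to $\{1,2,\dots\}$. Let $T$ be a Galton–Watson tree with child distribution $\chi$ and root $o$. Write $L\sim\chi$ and $H=h(L)$. The number of children of $v$ in a tree $S$ is $n_S(v)$, and $h(v)$ abbreviates $h(n_T(v))$.

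For a set of trees $\mathcal A$, let $\Phi(\mathcal A)$ be the set of trees in which at least $h(o)$ children of the root have their descendant trees in $\mathcal A$. An *interpretation* is an event with $\Phi(\mathcal A)=\mathcal A$ up to null sets. Put
$$B_\ell(u)=\mathbb P(\mathrm{Bin}(\ell,u)\ge h(\ell)),\qquad \Psi=\sum_\ell\chi(\ell)B_\ell,\qquad \psi=\sum_\ell\chi(\ell)B_\ell'.$$
Then $\mathbb P(\Phi(\mathcal A))=\Psi(\mathbb P(\mathcal A))$, so the probability of an interpretation is a fixed point of $\Psi$. The function $\psi$ is lower semicontinuous with values in $[0,\infty]$, and $\Psi(u)=\int_0^u\psi$. If $\mathbb EL<\infty$, then $\psi=\Psi'$.

Subtrees always contain the root. A subtree $S$ is *admissible* if $n_S(v)\ge h(v)$ for all $v\in S$. A subtree of height $n$ is *$n$-admissible* if this holds at all depths less than $n$. Let $S_n$ be the set of vertices of $S$ at depth $n$, and let
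$$X_n=\min\{|S_n|: S\text{ is $n$-admissible}\},\qquad \min\varnothing=\infty.$$
The sequence $X_n$ is nondecreasing.

For an integer $m\ge1$, the system is *$m$-supercordant* if $\mathbb EL^m<\infty$ and
$$\Psi(u)=u+\kappa u^m+o(u^m)\quad\text{as }u\downarrow0,\qquad\kappa>0.$$
In that case $x_0$ denotes the smallest positive fixed point and $\mathcal T_0$ its interpretation.

### 1.2. Previous results

Johnson, Podder and Skerman [JPS] showed, under a moment assumption, that a fixed point $x\in(0,1)$ has an interpretation if and only if $\Psi'(x)\le1$, and that the interpretation is unique (see also [J, Proposition 1.1]). Martin and Stasiński [MS] proved an analogous criterion for minimax recursions. These criteria do not give a combinatorial description of the event.

To my knowledge, the best general descriptions are those of Johnson [J]. The largest fixed point corresponds to the existence of an admissible subtree. His main result is the following.

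> **[J, Theorem 1.8].** Suppose that $\chi$ has all moments finite and more than one point of support, that $h$ is nondecreasing, and that the system is $m$-supercordant. Then $\mathcal T_0$ is the event that some admissible subtree $S$ has $n_S(v)\le m$ for all but finitely many $v$.

Section 5 of [J] raises two problems.

1. Describe the events in the remaining continuous phase transitions, for instance when several fixed points emerge from $0$ together.
2. Johnson conjectures that on $\mathcal T_0$ there is an admissible subtree of small growth, while on every other nonnull interpretation, with positive probability, all admissible subtrees grow exponentially. For one example he sketches an upper bound $e^{O(\sqrt n)}$.

### 1.3. New results

Write $z<v$ if $z$ is a strict ancestor of $v$. The number of side branches in $S$ along the path to $v$ is
$$\sigma_S(v)=\sum_{z<v}(n_S(z)-1).$$
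For $0<u<1$ define
$$\mathcal E_u=\Big\{\text{some admissible subtree $S$ has }\ \sup_{v\in S}\big(\sigma_S(v)-u\,\sigma_T(v)\big)<\infty\Big\}.$$
These sets of trees increase with $u$ and do not depend on $\chi$.

**Theorem 1.** *Let $h$ and $\chi\neq\delta_1$ be arbitrary.*

*(a) If $0<u<1$ and $\psi(u)\le1$, then $\mathcal E_u$ is an interpretation of probability $\lim_n\Psi^{\circ n}(u)$.*

*(b) Every interpretation of probability $x\in(0,1)$ equals $\mathcal E_x$ almost surely.*

This solves the first problem. It needs none of the monotonicity, moment or supercordance hypotheses of [J], and it applies to all interpretations.

Part (a) can also give one event for a whole family of child distributions. Suppose that $\mathbb EL<\infty$ and $\Psi(v)<v$ on $(0,\varepsilon)$, as at the critical point of [J, Figure 3]. Choose $u\in(0,\varepsilon)$ with $\psi(u)<1$. The inequalities $\Psi(u)<u$ and $\psi(u)<1$ persist for all $\pi$ with $\sum\ell|\pi(\ell)-\chi(\ell)|$ small. For all such $\pi$, the same event $\mathcal E_u$ interprets the largest fixed point below $u$.

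Johnson's description also has an extension to arbitrary $h$. Let $\mathcal A_k$ be the event that there is an admissible $S$ in which all but finitely many vertices have at most $m$ descendants exactly $k$ generations below them. His event is $\mathcal A_1$. Let $\mathcal A_\infty$ be the event that one $S$ works for every $k$.

**Theorem 2.** *In every $m$-supercordant system, $\mathcal T_0=\mathcal A_\infty=\mathcal A_k$ almost surely for all large $k$.*

One cannot always take $k=1$. For $\chi=(7\delta_2+4\delta_3+\delta_4)/12$ and $(h(2),h(3),h(4))=(2,1,2)$, we have $\Psi(u)-u=u^2(1-u)(1-3u)/12$. Here $x_0=1/3$ but $\mathbb P(\mathcal A_1)=1$.

For the second problem, let $\mathcal G$ be the event that some admissible $S$ has $|S_n|^{1/n}\to1$, and let
$$x_*=\sup\{x\in[0,1]:\Psi(u)\ge u\text{ on }[0,x]\}.$$

**Theorem 3.** *If $\mathbb EL<\infty$, then $\mathcal G$ is the interpretation of probability $x_*$. Almost surely outside $\mathcal G$, there is $\lambda>1$ with $X_n\ge\lambda^n/2$ for all $n$.*

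Interpretations are nested by Theorem 1. So the first half of the conjecture is true, and the second half is true exactly when $x_0=x_*$. This can fail even for nondecreasing $h$. Take
$$\chi=\tfrac1{26}(13\delta_2+5\delta_3+6\delta_4+2\delta_5),\qquad (h(2),\dots,h(5))=(1,2,4,4).$$
Then $\Psi(u)-u=u^2(2u-1)^2(1-u)/13$, so $x_0=1/2$ and $x_*=1$.

The finite mean in Theorem 3 cannot be dropped. For $\chi(\ell)=1/(\ell(\ell-1))$, $\ell\geq 2$, and $h\equiv2$, one has $\Psi(u)\equiv u$ [J, Example 2.4], but $X_n\ge2^n$.

Finally, we determine the growth on $\mathcal T_0$. For $m=1$ it is bounded, by Theorem 2. For $m\ge2$ put
$$a=\mathbb E\Big[\tbinom L2;H=1\Big],\qquad b=\mathbb E\Big[\tbinom L2;H=2\Big].$$
We will see that $b>a>0$ if $m=2$, and that $b=a>0$ if $m\ge3$. For $m=2$ define
$$g(n)=\frac{\log n}{\beta},\qquad\text{where $\beta>0$ solves }\ \frac{\Gamma(1+2\beta)}{\Gamma(1+\beta)^2}=\frac ba.$$
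For $m\ge3$ define $g(n)=C(\pi^2b/6)\,n^\alpha$, where
$$\alpha=\frac{m-2}{2m-2},\qquad 
C(\tau)=\frac1{\alpha^\alpha(1-\alpha)^{1-\alpha}}\left(\frac{\tau\,\Gamma(1+\frac1m)\Gamma(1-\frac2m)}{(\tau\kappa)^{1/m}\,\Gamma(2-\frac1m)}\right)^{1-\alpha}.$$

**Theorem 4.** *Let the system be $m$-supercordant with $m\ge2$. Almost surely on $\mathcal T_0$,*
$$\log X_n\sim g(n),$$
*and for each $\varepsilon>0$ there is an admissible $S$ with $\limsup_n\log|S_n|/g(n)\le1+\varepsilon$.*

Johnson's example is $\chi=(\frac13-t)\delta_0+\frac12\delta_2+(\frac16+t)\delta_3$ with $h(2)=1$ and $h(3)=2$. It has $m=2$ and $b/a=1+6t$, so the true growth is polynomial. At $t=1/6$ it is $n^{1+o(1)}$.

### 1.4. Methods and conventions

The condition defining $\mathcal E_u$ is an energy condition in the sense of [BFLMS]. We compare each $B_\ell$ with a Möbius map, an idea familiar from maps with negative Schwarzian derivative [S]. We then use the sliding method [BN], and a bivariate argument as in [AB, MS].

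For growth we use sub- and supersolutions, as was done for min-plus trees and series-parallel graphs in [AC, CDS]. Morfe [M] relates those models to Hamilton–Jacobi equations. Those papers treat binary recursions, for which the analogue of $\Psi$ is the identity at criticality. The proofs below do not rely on their results.

We use two elementary principles.

*Gluing.* The events $\mathcal E_u$, $\mathcal A_k$, $\mathcal A_\infty$, $\mathcal G$, and the event that a subtree as in Theorem 4 exists, all satisfy $\Phi(\mathcal A)=\mathcal A$. Indeed, a witnessing subtree restricts to witnesses at the root's children, and $h(o)$ such witnesses can be joined at the root. These events are projections of Borel sets, hence measurable after completion.

*Compactness.* Suppose that for every $N$, with probability at least $q$, some $N$-admissible subtree satisfies given constraints, and that the constraints are preserved by truncation. Then with probability at least $q$ there is an admissible subtree all of whose truncations satisfy them. This follows from König's lemma.

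## 2. Proof of Theorem 1

Fix $u\in(0,1)$ and set
$$w_\ell=\frac{h(\ell)-1-u(\ell-1)}{2u(1-u)}.$$
Extend $B_\ell$ to be constant on $[-\infty,0]$ and on $[1,\infty]$. Write $t_+=\max(t,0)$ and $1/0=\infty$.

**Lemma 5.** *For every $\ell$ and every $t>0$,*
$$B_\ell\Big(u+\frac1{(t+w_\ell)_+}\Big)\le B_\ell(u)+\frac{B_\ell'(u)}t,\qquad 
B_\ell\Big(u-\frac1{(t-w_\ell)_+}\Big)\ge B_\ell(u)-\frac{B_\ell'(u)}t.$$
*Both inequalities are strict if $\ell\ge\max(2,h(\ell))$.*

*Proof.* Write $j=h(\ell)$ and $w=w_\ell$. If $j>\ell$, then $B_\ell\equiv0$. Otherwise
$$B_\ell'(v)=\ell\binom{\ell-1}{j-1}v^{j-1}(1-v)^{\ell-j}\qquad(0<v<1).$$
This function is log-concave, and its logarithmic derivative at $u$ is $2w$. Hence, for almost every $s$ with $ws<1$,
$$B_\ell'(u+s)\le B_\ell'(u)e^{2ws}\le \frac{B_\ell'(u)}{(1-ws)^2}.$$
The first inequality is strict if $\ell\ge2$ and $s\ne0$.

Integrate over $0<s<1/(t+w)_+$, a range on which $ws<1$. The integral of $(1-ws)^{-2}$ equals $1/t$ if $t+w>0$, and equals $1/|w|\le1/t$ otherwise. This proves the first claim. Replacing $(s,w)$ by $(-s,-w)$ proves the second. ∎

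**Proposition 6.** *Suppose $\psi(u)\le1$. If $\Psi(u)\ge u$, then $\mathbb P(\mathcal E_u)\ge u$. If $\Psi(u)\le u$, then $\mathbb P(\mathcal E_u)\le u$.*

*Proof.* Pruning an admissible subtree so that each vertex $v$ has exactly $h(v)$ children can only decrease $\sigma_S$. So $\mathcal E_u$ says that the sums $\sum_{z<v}w_{n_T(z)}$ are bounded above on some admissible subtree. Let
$$M_n=\min_{S\ n\text{-admissible}}\ \max_{v\in S}\ \sum_{z<v}w_{n_T(z)}\in[0,\infty].$$
Then $M_n$ increases to a limit $M$, and $\mathcal E_u=\{M<\infty\}$ by König's lemma.

Let $U_n$ and $U$ be the distribution functions of $M_n$ and $M$. For $y\ge0$, we have $M_{n+1}\le y$ exactly when at least $H$ of the root's $L$ subtrees have $M_n\le y-w_L$. Thus
$$U_{n+1}(y)=\sum_\ell\chi(\ell)B_\ell\big(U_n(y-w_\ell)\big)\qquad(y\ge0).\tag{1}$$
Since $U_n\downarrow U$, the same identity holds with $U$ on both sides.

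Suppose $\Psi(u)\ge u$. We claim that $U_n(y)\ge u-1/y_+$ for all real $y$. This is trivial if $n=0$ or $y\le0$. For $y>0$, induction and Lemma 5 give
$$U_{n+1}(y)\ge\Psi(u)-\psi(u)/y\ge u-1/y.$$
Letting $n\to\infty$ and then $y\to\infty$ gives $\mathbb P(\mathcal E_u)\ge u$.

Now suppose that $\Psi(u)\le u$ but $\mathbb P(\mathcal E_u)>u$. The function
$$y\longmapsto y+\frac1{(U(y)-u)_+}$$
is lower semicontinuous, infinite for $y<0$, finite somewhere, and tends to infinity as $y\to\infty$. It therefore attains a finite minimum $r$ at some $y_0\ge0$. Put $t=r-y_0>0$. Then
$$U(y)\le u+\frac1{(r-y)_+}\ \text{ for all }y,\qquad U(y_0)=u+\frac1t.$$
By (1) and Lemma 5,
$$U(y_0)\le\Psi(u)+\psi(u)/t\le u+1/t.$$
The first inequality is strict if $\chi$ charges some $\ell\ge\max(2,h(\ell))$. Otherwise $\psi(u)\le\chi(1)<1$, and the second is strict. Either way we have a contradiction. ∎

*Proof of Theorem 1(a).* If $\Psi(u)=u$, apply Proposition 6. Suppose $\Psi(u)>u$, and let $x=\lim\Psi^{\circ n}(u)$, the first fixed point above $u$. Since $\mathbb P(\mathcal E_u)$ is a fixed point and is at least $u$, it is at least $x$. If $x=1$ we are done.

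If $x<1$, then $\psi(x)\le1$. Otherwise lower semicontinuity would give $\Psi(v)<v$ just to the left of $x$. Hence $\mathbb P(\mathcal E_u)\le\mathbb P(\mathcal E_x)=x$. The case $\Psi(u)<u$ is symmetric. ∎

*Proof of Theorem 1(b).* By (a), it suffices to show that an interpretation $\mathcal A$ of probability $x\in(0,1)$ is unique and has $\psi(x)\le1$. These facts are due to [JPS]. We include a proof that uses no moments.

Given the first $n$ generations, the subtrees at depth $n$ lie in $\mathcal A$ independently with probability $x$. These marks determine $\mathbf 1_{\mathcal A}$ by the threshold rule. So the conditional probability $q_n$ of $\mathcal A$ given the first $n$ generations depends on $\mathcal A$ only through $x$. Since $q_n\to\mathbf 1_{\mathcal A}$ almost surely, uniqueness follows.

Mark depth $n$ of the same tree twice, independently, and let $\xi_n,\xi_n'$ be the resulting root values. Then
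$$d_n:=\mathbb P(\xi_n=1,\xi_n'=0)=\mathbb E[q_n(1-q_n)]\to0,\qquad d_n\le d_0=x(1-x).$$
The root has values $(1,0)$ if one child has $(1,0)$, exactly $H-1$ have $(1,1)$, and the others have $(0,0)$. Hence
$$d_{n+1}\ge d_n\sum_{\ell\ge h(\ell)}\chi(\ell)\,\ell\binom{\ell-1}{h(\ell)-1}(x-d_n)^{h(\ell)-1}(1-x-d_n)^{\ell-h(\ell)}.$$
If $\psi(x)>1$, then all $d_n$ are positive, and Fatou's lemma gives $\liminf d_{n+1}/d_n>1$. This contradicts $d_n\to0$. ∎

In a supercordant system, Theorem 1 shows that $\mathcal T_0$ exists. It is $\mathcal E_{x_0}$ if $x_0<1$, and the set of all trees otherwise. Every interpretation of positive probability contains it almost surely.

## 3. Proof of Theorem 2

Let $\Psi_1(u)=\mathbb E[1-(1-u)^L;H=1]$, so that $\Psi_1\le\Psi$. By dominated convergence,
$$\Psi_1'(0)=\mathbb E[L;H=1]=\Psi'(0)\ge1.$$
Since $\chi\ne\delta_1$, it follows that $\mathbb P(L\ge2,H=1)>0$. So $\Psi_1$ is strictly concave.

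If $m\ge2$, then $\Psi_1'(0)=1$, and dominated convergence gives $\Psi(u)=u+(b-a)u^2+o(u^2)$. This proves the assertions about $a$ and $b$ in the introduction.

We also use that if $\mathbb EZ^m<\infty$, then
$$\mathbb P(\mathrm{Bin}(Z,u)>m)\le\mathbb E\min\{(Zu)^m,(Zu)^{m+1}\}=o(u^m).\tag{2}$$

Since $\mathcal A_\infty\subseteq\mathcal A_k$ and both are interpretations, it suffices to prove that $\mathbb P(\mathcal A_k)\le x_0$ for large $k$ and that $\mathbb P(\mathcal A_\infty)>0$.

**Upper bound.** Define $\mathcal A_k^0$ like $\mathcal A_k$, but with no exceptional vertices. Then $\mathcal A_k$ is the increasing union of the events $\Phi^{\circ n}(\mathcal A_k^0)$. So it suffices to show $\mathbb P(\mathcal A_k^0)\le x_0$.

Let $z$ be the probability of an infinite ray from the root with $h(v)=1$ at every vertex. Then $z=\Psi_1(z)$.

If $m=1$, then $\mathbb P(\mathcal A_k^0)=z$. Strict concavity gives $\Psi(u)\ge\Psi_1(u)>u$ on $(0,z)$, so $z\le x_0$.

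If $m\ge2$, then $z=0$. The events $\mathcal A_k^0$ decrease in $k$. On their intersection, König's lemma gives an admissible subtree with at most $m$ vertices at every depth. Such a subtree contains a ray on which eventually $h(v)=1$, and this has probability zero. Thus $\mathbb P(\mathcal A_k^0)\to0$.

**Lower bound.** Choose $\varepsilon_0\in(0,1)$ with $\Psi(u)\ge u+\frac34\kappa u^m$ on $[0,\varepsilon_0]$. Define $\varepsilon_n\downarrow0$ by $\varepsilon_n=\varepsilon_{n+1}+\frac12\kappa\varepsilon_{n+1}^m$. Let $k_n$ be the largest $k\in\{0,\dots,n\}$ with
$$\mathbb P\big(\mathrm{Bin}(|T_k|,\varepsilon_{n+1})>m\big)\le\tfrac14\kappa\varepsilon_{n+1}^m.$$
Each $|T_k|$ has a finite $m$th moment, so $k_n\to\infty$ by (2).

Fix $N$. Declare the vertices at depth $N$ *good* independently with probability $\varepsilon_N$. No deeper vertex is good. Working towards the root, we arrange that a vertex at depth $n$ is good with probability $\varepsilon_n$, using only its descendant tree and independent coins attached to that tree.

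Call a vertex $v$ at depth $n<N$ *eligible* if it has at least $h(v)$ good children and at most $m$ good descendants $k_n$ generations below it. The second condition is vacuous if $k_n=0$. Otherwise the number of those descendants is stochastically at most $\mathrm{Bin}(|T_{k_n}|,\varepsilon_{n+1})$. So $v$ is eligible with probability at least
$$\Psi(\varepsilon_{n+1})-\tfrac14\kappa\varepsilon_{n+1}^m\ge\varepsilon_n.$$
Thin the eligible vertices by independent coins so that the probability of being good is exactly $\varepsilon_n$.

If the root is good, the good vertices connected to it form an $N$-admissible subtree. In this subtree, each vertex at depth $n$ has at most $m$ descendants $k_n$ generations below. By compactness, an admissible subtree with this property exists with probability at least $\varepsilon_0$. It has no leaves and $k_n\to\infty$, so it witnesses $\mathcal A_\infty$. ∎

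## 4. The size recursion

Distribution functions below are those of laws on $(-\infty,\infty]$. Given $F$, let $Y_1,Y_2,\dots$ be independent with distribution $F$ and independent of $L$. Let $Y_{(1)}\le\dots\le Y_{(L)}$ be the first $L$ of them in increasing order. Define $\mathcal RF$ to be the distribution function of
$$\log\sum_{i\le H}e^{Y_{(i)}},$$
read as $\infty$ if $H>L$. Then $\mathcal R$ maps the law of $\log X_n$ to that of $\log X_{n+1}$.

The operator $\mathcal R$ preserves pointwise order and commutes with translations. The value $\mathcal RF(y)$ depends only on the restriction of $F$ to $(-\infty,y]$. Replacing the $Y_i$ one at a time shows that
$$\|\mathcal RF-\mathcal RG\|_\infty\le\mathbb EL\,\|F-G\|_\infty.\tag{3}$$

**Lemma 7.** *Suppose that $F_k\le\mathcal RF_{k+1}$ and $F_k=0$ on $(-\infty,-r_k)$ for all $k\ge0$. Then with probability at least $F_0(y)$, some admissible $S$ has $\log|S_k|\le y+r_k$ for all $k$.*

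*Proof.* Give the vertices at depth $N$ independent labels with law $F_N$, and work towards the root. At a vertex $v$ of depth $k$, the operation defining $\mathcal R$, applied to the children's labels, gives a variable with law $\mathcal RF_{k+1}$. Using independent randomness, increase it to a label $Y(v)$ with law $F_k$.

If $Y(o)\le y$, start at the root and repeatedly keep the $h(v)$ children with the smallest labels. The resulting $N$-admissible subtree satisfies
$$|S_k|e^{-r_k}\le\sum_{v\in S_k}e^{Y(v)}\le e^y\qquad(k\le N).$$
Now apply compactness. ∎

Next we estimate $\mathcal R$. Fix $y$ and put $u=F(y)$. Then
$$\mathcal RF(y)=\Psi(u)-\sum_\ell\chi(\ell)D_\ell,\tag{4}$$
where $D_\ell$ is the probability, given $L=\ell$, that $Y_{(H)}\le y<\log\sum_{i\le H}e^{Y_{(i)}}$. We have $D_\ell\le B_\ell(u)$, and $D_\ell=0$ unless $2\le h(\ell)\le\ell$. If $h(\ell)=2\le\ell$, then
$$\tbinom\ell2(1-u)^{\ell-2}\Delta\le D_\ell\le\tbinom\ell2\Delta,\qquad 
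\Delta=\mathbb P\big(Y_1,Y_2\le y<\log(e^{Y_1}+e^{Y_2})\big).\tag{5}$$

Suppose $F$ has a density $f$ on $(-\infty,y]$ with $f(y-z)\le pe^{\theta z}$ for $z\ge0$, where $0\le\theta\le1/2$. With $j=h(\ell)\ge2$, we then have
$$D_\ell\le\min\Big\{2\ell p,\ \tbinom\ell j u^{j-2}p^2I_j(\theta)\Big\},\tag{6}$$
where
$$I_j(\theta)=j(j-1)\iint_{0\le s\le t,\ \ e^{-s}+(j-1)e^{-t}>1}e^{\theta(s+t)}\,ds\,dt.$$
The first bound is Markov's inequality for $\sum_i e^{Y_i-y}\mathbf 1_{\{Y_i\le y\}}$. For the second, choose the $j$ summands, and call the largest two of the corresponding variables $y-s$ and $y-t$.

On the region of integration, $s\le\log j$ and $s=O(e^{-t})$. So $I_j$ is finite and continuous on $[0,1/2]$. Moreover,
$$I_2(0)=\int_0^\infty-\log(1-e^{-t})\,dt=\frac{\pi^2}6.$$

## 5. Proof of Theorem 3

**Subexponential growth has probability at least $x_*$.** We may assume $x_*>0$. For $0<x\le x_*$ and $0<\theta\le1/2$, let $V(y)=x(1-e^{-\theta y})_+$. At $y>0$, estimate (6) applies with $p=V'(y)\le\theta$. Since $\Psi(V(y))\ge V(y)$, we get
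$$\mathcal RV(y)\ge V(y)-\omega(\theta)V'(y),\qquad\omega(\theta)=\sum_\ell\chi(\ell)\min(2\ell,K_\ell\theta),$$
for finite constants $K_\ell$. Dominated convergence gives $\omega(\theta)\to0$ as $\theta\to0$. Since $V$ is concave on $[0,\infty)$ and zero on $(-\infty,0]$, it follows that $\mathcal RV\ge V(\cdot-\omega(\theta))$.

Choose $0<u_1<u_2<\dots<x_*$. Let $V_j$ be the function above with $x=u_j$ and $\theta=2^{-j}$. Choose $t_j>0$ with $V_{j+1}(t_j)\ge u_j$, so that $V_j\le V_{j+1}(\cdot+t_j)$. Let $j(k)$ start at $j(0)=1$ and increase to infinity by steps of $0$ or $1$, slowly enough that
$$r_k:=\sum_{i=1}^k\omega(2^{-j(i)})+\sum_{i<j(k)}t_i=o(k).$$
The functions $F_k=V_{j(k)}(\cdot+r_k)$ satisfy the hypotheses of Lemma 7. Thus $\mathbb P(\mathcal G)\ge u_1$, and $u_1<x_*$ was arbitrary.

**Exponential growth has probability at least $1-x_*$.** We may assume $x_*<1$. There are points $u>x_*$, arbitrarily close to $x_*$, with $\Psi(u)<u$ and $\psi(u)\le1$. To see this, take $u'$ near $x_*$ with $\Psi(u')<u'$, and let $z\ge x_*$ be the last fixed point before $u'$. Then $\int_z^{u'}\psi<u'-z$, so some $u\in(z,u')$ works.

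Fix such a $u$, and put $\eta=u-\Psi(u)$ and $\lambda=2^\eta$. Define functions of the tree by $W_0=1$ and
$$W_{n+1}=\min\Big(1,\ \lambda^{-1}\sum_{i\le H}W_{n,(i)}\Big).$$
Here $W_{n,(i)}$ are the ordered values of $W_n$ on the root's subtrees, and the sum is $\infty$ if $H>L$. By induction, $W_n$ is nonincreasing in $n$ and $W_n\le\lambda^{-n}X_n$. We claim that
$$\mathbb P(W_n\le2^{s-1})\le u+s\qquad(s\ge0).\tag{7}$$

This is clear if $n=0$ or $s\ge1-u$. Assume it for $n$, and let $s<1-u$, so that $s+\eta<1$. If $W_{n+1}\le2^{s-1}$, then the $H$ smallest values sum to at most $2^{s+\eta-1}<1$. All of them are therefore at most $2^{s+\eta-1}$, and at least $H-1$ are at most $1/2$.

Generate the children's values from independent uniform variables by the quantile transform. By induction, at least $H$ of the uniforms are at most $u+s+\eta$, and at least $H-1$ are at most $u$. So either $H$ of them are at most $u$, or one lies in $(u,u+s+\eta]$ and exactly $H-1$ others are at most $u$. The probability of this is at most
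$$\Psi(u)+(s+\eta)\psi(u)\le u+s.$$
This proves (7).

Take $s=0$ and use that $W_n$ is nonincreasing. With probability at least $1-u$, we have $X_n>\lambda^n/2$ for all $n$. Now let $u\downarrow x_*$.

The two growth events are disjoint, so the two bounds prove the theorem. ∎

## 6. Proof of Theorem 4

It suffices to prove two statements for every $\varepsilon>0$.

- **(U)** With positive probability, some admissible $S$ has $\limsup\log|S_n|/g(n)\le1+\varepsilon$.
- **(L)** $\mathbb P(\log X_n\le(1-\varepsilon)g(n))=O(n^{-\varepsilon'})$ for some $\varepsilon'>0$.

Indeed, the event in (U) is an interpretation, so it then contains $\mathcal T_0$. From (L), Borel–Cantelli along $\lceil(1+\varepsilon)^i\rceil$ and the monotonicity of $X_n$ give $\liminf\log X_n/g(n)\ge1$ almost surely.

### 6.1. A comparison lemma

The next lemma lets us construct supersolutions only where they are small.

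**Lemma 8.** *Let $0<\delta<1$ and $0\le y_{n+1}-y_n\to0$. Let $G_n$ be continuous and nondecreasing on $(-\infty,y_n]$, with $G_n(-\infty)=0$ and $G_n(y_n)=\delta$. Suppose that:*

*(i) for some $A$ and all large $n$, $\mathcal RG_n\le G_{n+1}$ on $[A,y_n]$;*

*(ii) $G_n(y_n+\cdot)\to G$ uniformly on $(-\infty,0]$, and $\mathcal RG(0)<\delta$.*

*Then there are $n_0$ and $A'$ such that $\mathbb P(\log X_n\le y-A')\le G_{n+n_0}(y)$ for all $n$ and all $y\le y_{n+n_0}$.*

*Proof.* Write $\mathcal RF=\Psi_1\circ F+\mathcal R_2F$, where $\mathcal R_2$ is the contribution of $H\ge2$. Put $2\eta=\delta-\mathcal RG(0)$. Let $\widehat G$ equal $G$ on $(-\infty,0)$ and $1$ on $[0,\infty)$.

If two or more positive numbers have sum at most $1$, then each is less than $1$. Hence $\mathcal R_2\widehat G(0)=\mathcal R_2G(0)$. By right continuity, there is $r>0$ with $\mathcal R_2\widehat G(r)\le\mathcal R_2G(0)+\eta$.

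Extend $G$ by $G(y)=\min(1,\delta+y/r)$ for $y>0$. Since $G\le\widehat G$ and $\Psi_1$ is $1$-Lipschitz, for $0\le y\le r$ we have
$$\mathcal RG(y)\le\Psi_1(\delta)+G(y)-\delta+\mathcal R_2G(0)+\eta=G(y)-\eta.$$

Extend each $G_n$ beyond $y_n$ in the same way. Both $G_n(y_n+\cdot)$ and $G_{n+1}(y_n+\cdot)$ converge uniformly to $G$ on $\mathbb R$. By (3), $\mathcal RG_n\le G_{n+1}$ on $[y_n,y_n+r]$ for large $n$. Beyond $y_n+r$, we have $G_{n+1}=1$ once $y_{n+1}-y_n\le\delta r$. So there is $n_0$ with $\mathcal RG_n\le G_{n+1}$ on $[A,\infty)$ for all $n\ge n_0$.

Take $A'=\max(A,y_{n_0}+r)$. The distribution function of $A'+\log X_n$ vanishes below $A'$. By induction on $n$, it is everywhere at most $G_{n+n_0}$. ∎

### 6.2. The case $m=2$

By (2), (4) and (5), uniformly in $F$ and $y$ as $u=F(y)\to0$,
$$\mathcal RF(y)=u-au^2+b\,\mathbb P(e^{Y_1}+e^{Y_2}\le e^y)+o(u^2).\tag{8}$$
If $F(v)$ is proportional to $e^{\gamma v}$ on $(-\infty,y]$, a beta integral shows that the probability in (8) equals $\vartheta(\gamma)u^2$, where
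$$\vartheta(\gamma)=\frac{\Gamma(1+\gamma)^2}{\Gamma(1+2\gamma)}.$$
This is the area of $\{(s,t)\in[0,1]^2:s^{1/\gamma}+t^{1/\gamma}\le1\}$, so it decreases strictly from $1$ to $0$. Thus $\beta$ is well defined, and $b\vartheta(\beta)=a$.

*Proof of (U).* Let $0<\gamma<\beta$ and $2\eta=b\vartheta(\gamma)-a$. Choose $\delta\in(0,1)$ so that the error in (8) is at most $\eta u^2$ in absolute value for $u\le\delta$. Take $0<\varepsilon_0<\min(\delta,\eta/b^2)$, and put
$$\varepsilon_k=\frac{\varepsilon_0}{k+1},\qquad F_k(y)=\big(\min(e^{\gamma y},\delta)-\varepsilon_k\big)_+.$$
Let $z=e^{\gamma y}\in[\varepsilon_{k+1},\delta]$. Removing mass $\varepsilon_{k+1}$ from a measure of mass $z$ removes at most $2\varepsilon_{k+1}z$ from its product with itself. So (8) gives
$$\mathcal RF_{k+1}(y)\ge z-\varepsilon_{k+1}+\eta z^2-2b\varepsilon_{k+1}z\ge z-\varepsilon_{k+1}-\frac{b^2}\eta\varepsilon_{k+1}^2\ge z-\varepsilon_k.$$
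Hence $\mathcal RF_{k+1}\ge F_k$ on this range. The inequality is trivial for smaller $z$, and follows by monotonicity for larger $z$. Apply Lemma 7 with $r_k=\gamma^{-1}\log(1/\varepsilon_k)$, and take $\gamma$ close to $\beta$.

*Proof of (L).* Let $\gamma>\beta$ and $2\eta=a-b\vartheta(\gamma)$, and choose $\delta$ as before. Put $G_n(y)=e^{\gamma y}/n$ and $y_n=\gamma^{-1}\log(\delta n)$. By (8), $\mathcal RG_n\le G_n-\eta G_n^2$ on $(-\infty,y_n]$. Also,
$$G_n-G_{n+1}\le G_n/n\le\eta G_n^2\qquad\text{when }e^{\gamma y}\ge1/\eta.$$
So Lemma 8 applies, with $G(y)=\delta e^{\gamma y}$. For fixed $\varepsilon>0$ and large $n$, it gives
$$\mathbb P\big(\log X_n\le(1-\varepsilon)\gamma^{-1}\log n-A'\big)\le n^{-\varepsilon}.$$
Since $\gamma>\beta$ and $\varepsilon>0$ are arbitrary, (L) follows.

### 6.3. The case $m\ge3$: preliminaries

Put $c=\pi^2b/6$. Our comparison functions are built from travelling waves of $\partial_tF=\kappa F^m-\tau(\partial_yF)^2$, with $\tau$ close to $c$.

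**Lemma 9.** *For each positive $\tau\ne c$ there are $\eta,\rho\in(0,1/2)$ with the following property. Suppose $F$ has density $f$ on $(-\infty,y]$, that $u=F(y)\le\rho$, and that $p>0$ satisfies $\tau p^2\ge\kappa u^m$.*

*(a) If $\tau>c$ and $f(y-z)\le pe^{\rho(1+z)}$ for $z\ge0$, then*
$$\mathcal RF(y)\ge u-(1-\eta)(\tau p^2-\kappa u^m).$$

*(b) If $\tau<c$ and $f(y-z)\ge(1-\rho)p$ for $0\le z\le1/\rho$, then*
$$\mathcal RF(y)<u-(\tau p^2-\kappa u^m).$$

*Proof.* Here $o(1)$ refers to $\rho\to0$ and is uniform in $F$, $y$ and $p$.

In (a), use (6) for $2\le h(\ell)\le m$ and (2) for $h(\ell)>m$. The sum in (4) is at most $(c+o(1))p^2+o(1)u^m$. So
$$\mathcal RF(y)\ge u+(\kappa-o(1))u^m-(c+o(1))p^2.$$
Choose $\eta$ with $(1-\eta)\tau>c$, and then $\rho$ small.

In (b), the density bound gives $\Delta\ge(\pi^2/6-o(1))p^2$. By (4) and (5),
$$\mathcal RF(y)\le u+(\kappa+o(1))u^m-(c-o(1))p^2.$$
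Since $\kappa u^m\le\tau p^2$, both errors are $o(1)p^2$, and the claim follows. ∎

For $s,v\ge0$ let
$$p_s(v)=\frac{s+\sqrt{s^2+4\tau\kappa v^m}}{2\tau},\qquad\text{so that}\qquad\tau p_s(v)^2-\kappa v^m=s\,p_s(v).\tag{9}$$
For $t>0$ define
$$J(u,t)=\min_{s\ge0}\Big(st+\int_u^\infty\frac{dv}{p_s(v)}\Big)\quad(u\ge0),\qquad 
Q(u,t)=\min_{s\ge0}\Big(st+\int_0^u\frac{dv}{p_s(v)}\Big)\quad(u>0).$$
For $v>0$, the function
$$s\longmapsto\frac1{p_s(v)}=\frac{\sqrt{s^2+4\tau\kappa v^m}-s}{2\kappa v^m}\tag{10}$$
is strictly convex. The expressions being minimised are jointly continuous with values in $(0,\infty]$, and tend to infinity with $s$. Each therefore has a unique minimiser, which depends continuously on $(u,t)$. Consequently $J$ and $Q$ are $C^1$, and their derivatives may be computed with $s$ held fixed.

The minimiser is positive for $Q$ and for $J(0,t)$, because $1/p_0$ is not integrable at $0$. By (10), the minimiser for $J(u,t)$ is zero whenever $t\ge\int_u^\infty dv/(2\kappa v^m)$.

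A change of variables gives
$$Q(\lambda u,\lambda^{1-m}t)=\lambda^{1-m/2}Q(u,t),\qquad\text{and likewise for }J.\tag{11}$$
For $s>0$, integrating by parts and substituting $p_s(v)=s(1+w)/\tau$ gives
$$\int_0^\infty\frac{dv}{p_s(v)}=\frac{\tau\,s^{2/m-1}}{(\tau\kappa)^{1/m}}\int_0^\infty w^{1/m}(1+w)^{1/m-2}\,dw.$$
The last integral equals $\Gamma(1+\frac1m)\Gamma(1-\frac2m)/\Gamma(2-\frac1m)$. Minimising over $s$, we obtain
$$J(0,t)=\lim_{u\to\infty}Q(u,t)=C(\tau)t^\alpha.\tag{12}$$
The limit commutes with the minimum because the expressions increase with $u$ and the minimisers stay bounded.

Below we write $\nu=1/(m-1)$.

### 6.4. Proof of (U) for $m\ge3$

Let $\tau>c$. Take $\eta,\rho$ from Lemma 9, and choose $0<\delta\le\rho$ with $\kappa m\delta^{m-1}\le\eta$. Then
$$s\,p_s'(v)=\frac{s\kappa mv^{m-1}}{\sqrt{s^2+4\tau\kappa v^m}}\le\eta\qquad(0<v\le\delta).\tag{13}$$

Define $V_k$ on $[-C(\tau)k^\alpha,0)$ by $V_k(-J(u,k))=u$. Set it to $0$ to the left of this interval and to $\infty$ on $[0,\infty)$. Then $V_k\le V_{k+1}$, and (11) gives $V_k(y)=k^{-\nu}V_1(y/k^\alpha)$. On the interval, $V_k'=p_s(V_k)$, where $s$ is the corresponding minimiser.

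The function $\log V_1'$ is continuous on $[-C(\tau),0)$. It is increasing near $0$, where $s=0$. By uniform continuity on the remaining compact interval, there is $K$ such that
$$V_1'(\xi-z)\le V_1'(\xi)e^{\rho+Kz}\qquad(-C(\tau)<\xi<0,\ z\ge0).$$
By scaling, for large $k$ the density condition of Lemma 9(a) holds for $V_k$, with $p=V_k'(y)$.

Let $k$ be large and $u=V_{k+1}(y)\in(0,\delta]$. Let $s$ be the minimiser for $J(u,k+1)$, and put $p=p_s(u)$. Lemma 9(a) and (9) give
$$\mathcal RV_{k+1}(y)\ge u-(1-\eta)sp.$$
If $u'=V_k(y)$ is positive, then
$$s(k+1)+\int_u^\infty\frac{dv}{p_s(v)}=-y=J(u',k)\le sk+\int_{u'}^\infty\frac{dv}{p_s(v)}.$$
Hence $\int_{u'}^udv/p_s(v)\ge s$. Either $u-u'\ge sp$, or (13) gives $p_s\ge(1-\eta)p$ on $[u',u]$. In both cases $u-u'\ge(1-\eta)sp$. We conclude that $\mathcal RV_{k+1}(y)\ge V_k(y)$ whenever $V_{k+1}(y)\le\delta$.

For large $k$ the minimiser for $J(\delta,k)$ is zero, so all these $V_k$ reach $\delta$ at the same point. Therefore, for large $k_0$, the functions $F_k=\min(V_{k+k_0},\delta)$ satisfy $F_k\le\mathcal RF_{k+1}$ everywhere. Apply Lemma 7 with $r_k=C(\tau)(k+k_0)^\alpha$, and take $\tau$ close to $c$.

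### 6.5. Proof of (L) for $m\ge3$

Let $0<\tau<c$, and take $\rho$ from Lemma 9. Since $p_s\ge s/\tau$, we have $Q(u,n)\le2\sqrt{\tau un}$. Define a continuous function $G_n$ by $G_n(Q(u,n))=u$ and $G_n=0$ on $(-\infty,0]$. Put $y_n=Q(\delta,n)$, where $\delta\le\rho$ will be chosen small. We check the hypotheses of Lemma 8.

*The density varies slowly.* Let $0<y\le y_n$ and $u=G_n(y)$. Let $s$ be the minimiser for $Q(u,n)$, and put $p=p_s(u)=G_n'(y)$. Differentiating (11) at $\lambda=1$ gives $sn=\alpha y+\nu u/p$. Together with (9), this yields
$$\tau=\frac{\alpha y}{np}+\frac{\nu u/n+\kappa u^m}{p^2}.\tag{14}$$
Since $1/n\le4\tau u/y^2$, the logarithmic derivative $q=p/u$ satisfies
$$q^2\le\frac{4\alpha q}y+\frac{4\nu}{y^2}+\frac\kappa\tau\delta^{m-2}.$$
So $q$ is as small as we wish, uniformly in $n$, when $y$ is large and $\delta$ is small.

Let $\theta=(1-\rho)^{1/m}$. We can therefore choose $A$ large and $\delta$ small so that, for $A\le y\le y_n$ and $0\le z\le1/\rho$,
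$$y-z\ge\theta y\qquad\text{and}\qquad G_n(y-z)\ge\theta G_n(y).$$
Then $G_n'(y-z)\ge\theta^mp=(1-\rho)p$. Otherwise the right side of (14) would be strictly larger at $y-z$ than at $y$.

*Hypothesis (i).* For $A\le y\le y_n$, Lemma 9(b) now gives $\mathcal RG_n(y)\le u-sp$. Put $u'=G_{n+1}(y)\le u$. Then
$$y=Q(u',n+1)\le s(n+1)+\int_0^{u'}\frac{dv}{p_s(v)}=y+s-\int_{u'}^u\frac{dv}{p_s(v)}.$$
Since $p_s\le p$ on $[u',u]$, we get $u-u'\le sp$. Hence $\mathcal RG_n(y)\le G_{n+1}(y)$.

*Hypothesis (ii).* By (12), the minimiser for $Q(u,n)$ is at most $C(\tau)n^{\alpha-1}$, uniformly in $u$. So $y_{n+1}-y_n\to0$, and
$$y_n-Q(u,n)\longrightarrow\int_u^\delta\frac{dv}{p_0(v)}\qquad(0<u\le\delta).$$
Thus $G_n(y_n+\cdot)$ converges on $(-\infty,0]$ to the solution of
$$G'=\sqrt{\kappa/\tau}\,G^{m/2},\qquad G(0)=\delta.$$
The convergence is uniform, because the functions are monotone and $G$ is continuous with $G(-\infty)=0$.

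We have $0\le(\log G')'\le\frac m2\sqrt{\kappa/\tau}\,\delta^{m/2-1}$. For small $\delta$, Lemma 9(b) therefore applies at $0$ with $p=G'(0)$. Since $\tau p^2=\kappa\delta^m$, it gives $\mathcal RG(0)<\delta$.

*Conclusion.* Fix $K>0$. By (11), $Q(Kn^{-\nu},n)=Q(K,1)n^\alpha$. Lemma 8 and $G_{n+n_0}\le G_n$ give, for large $n$,
$$\mathbb P\big(\log X_n\le Q(K,1)n^\alpha-A'\big)\le Kn^{-\nu}.$$
By (12), $Q(K,1)$ is arbitrarily close to $C(c)$ when $\tau$ is close to $c$ and $K$ is large. This proves (L) and completes the proof of Theorem 4. ∎
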